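\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\HC}{\mathcal{H}_{3}}

\begin{document}

\title{A Barrier-Free Ising Formulation of Max-$K$-Cut\\Using Third-Order Spin Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An Ising machine stores a $K$-valued variable in a group of spins, and the usual one-hot encoding places an energy barrier between any two of its values. De Prins \emph{et al.}\ removed this barrier for Max-3-Cut by means of fourth-order interactions. We show that third-order interactions suffice, for every number of colors $K$ and for arbitrary real edge weights, using $K$ spins per vertex. A vertex changes color in two flips, with the intermediate energy exactly halfway between the initial and final ones. Moreover, every configuration, binary or analog, can reach a valid coloring without going uphill. Hence no barrier between colorings exceeds that of the underlying Potts model. We also prove matching lower bounds for $K\ge3$. Any quadratic formulation with $q$ spins per vertex and a sufficient penalty has a recoloring barrier $\Omega(\Delta/q)$ at a vertex of degree $\Delta$, which is tight for fixed $K$. At third order, $K$ spins per vertex are necessary. Finally, if every color change must take a single flip, the smallest possible order is exactly four for every $K\ge3$. All results are analytical.
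\end{abstract}

\maketitle

\section{Introduction}

Ising machines (IMs) solve a combinatorial optimization problem by searching an energy landscape for its lowest point \cite{mohseni}. Their variables are binary, whereas colors, time slots and cluster labels take $K>2$ values. Such variables must be spread over several spins, and the way this is done shapes the landscape. The basic example is Max-$K$-Cut, whose native energy is that of a $K$-state Potts model.

The standard choice is one-hot encoding \cite{lucas}, in which a change of color has to pass through a penalized state. Domain-wall encodings \cite{chancellor,berwald} and binary encodings \cite{fuchs} save spins, but they generally route a color change through other colors or through invalid states. One can avoid the problem by changing the solver, either by emulating multi-spin flips \cite{shirai} or by building a Potts machine \cite{frederiksen,zhuang}. De Prins \emph{et al.}\ \cite{deprins} changed the energy function instead. For $K=3$ they gave a fourth-order formulation in which a single flip leads from any color to any other. They analyzed its analog landscape for one and two vertices, and found in simulations that it reaches solutions faster than the one-hot formulation. This leaves open whether the barriers can be removed for more colors at a fixed interaction order, and which order is really needed.

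In this work, we answer both questions. We give a third-order formulation of weighted Max-$K$-Cut that has $K$ spins per vertex and adds no barriers to the Potts landscape. For $K=3$ it lowers the order of Ref.~\cite{deprins} from four to three with the same number of spins. The guarantee holds on every graph, and it extends to analog spins with arbitrary amplitudes.

Our construction uses states with two active spins as stepping stones between colors. This idea, including a penalty on adjacent intermediate states, appears in the work of Kaznatcheev and van Marle \cite{kvm}, which builds on Ref.~\cite{cohen}. They use it to force exponentially long steepest ascents, with interactions of order five on domains of two and three values. What we add is a cubic energy function for all $K$, together with control of the whole landscape, including the invalid configurations.

We then show that the construction is optimal among formulations that assign a fixed block of spins to each vertex. Second order is impossible, and third order needs $K$ spins. Earlier bounds for such encodings counted the spins needed to represent the energy \cite{berwald}, whereas ours concern the paths between valid states. We also extend the single-flip property of Ref.~\cite{deprins} to all $K$ at order four, and prove that it cannot hold at order three. Finally, we derive consequences for analog IMs and simulated annealing.

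\section{Max-$K$-Cut formulations}
\label{sec:formulations}

Let $G=(V,E)$ be a simple graph with real edge weights $w_{uv}$. A coloring $c$ gives each vertex a color $c_v\in\{1,\dots,K\}$, where $K\ge2$. Maximizing the weight of the cut edges is the same as minimizing the Potts energy
\begin{equation}
U(c)=\sum_{(uv)\in E}w_{uv}\,\delta_{c_u,c_v}.
\end{equation}
A \emph{recoloring} changes the color of one vertex. Recolorings are the elementary moves of the Potts landscape, and single flips are those of a spin landscape.

\subsection{Ising formulation}

Give each vertex a vector $x_v$ of $K$ bits $x_{v,a}=(1+\sigma_{v,a})/2$, where the $\sigma_{v,a}=\pm1$ are spins. Color $a$ is \emph{active} at $v$ if $x_{v,a}=1$. We write
\begin{equation}
n_v=\sum_a x_{v,a},\qquad m_{uv}=\sum_a x_{u,a}x_{v,a},
\end{equation}
and call $v$ empty, one-hot or two-hot if $n_v$ equals $0$, $1$ or $2$. The one-hot configuration that represents $c$ is denoted by $x^c$. For unit weights, the formulation of Ref.~\cite{lucas} reads
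\begin{equation}
\mathcal{H}_{2}=A\sum_v(n_v-1)^2+B\sum_{(uv)\in E}m_{uv}.
\label{eq:onehot}
\end{equation}
To keep $v$ from emptying for every coloring of its neighbors, $A$ must be at least $B\lfloor\deg(v)/K\rfloor$. The same penalty then obstructs its recolorings.

\subsection{Fourth-order Ising formulation}

For $K=3$ and unit weights, Ref.~\cite{deprins} proposes
\begin{align}
\mathcal{H}_{4}={}&A\sum_v\sum_{a\ne b}\sigma_{v,a}\sigma_{v,b}\nonumber\\
&+B\sum_{(uv)\in E}\sum_{a\ne b}\sigma_{u,a}\sigma_{v,a}\sigma_{u,b}\sigma_{v,b}.
\label{eq:quartic}
\end{align}
Here a two-hot triplet stands for the one color that is not active. This rule is specific to three colors.

\subsection{Third-order Ising formulation}

We instead read a two-hot state as an equal mixture of its two active colors. For $n_v\in\{1,2\}$ the mixture is the probability vector $p_v=x_v(3-n_v)/2$. The probability that two vertices receive the same color is then
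\begin{equation}
p_u\cdot p_v=\frac{m_{uv}}{2}(4-n_u-n_v)+\frac{m_{uv}}{4}(n_u-1)(n_v-1).
\label{eq:mixture}
\end{equation}
Only the last term has order four, and it vanishes unless both vertices are two-hot. No recoloring requires that situation, so we may overestimate its energy. We replace $m_{uv}$ in the last term by $2$ on edges of positive weight and by $0$ on the others. With $w_{uv}^+=\max(w_{uv},0)$, this gives
\begin{align}
\HC={}&\sum_vA_v(n_v-1)(n_v-2)\nonumber\\
&+\frac12\sum_{(uv)\in E}w_{uv}\,m_{uv}(4-n_u-n_v)\nonumber\\
&+\frac12\sum_{(uv)\in E}w^+_{uv}(n_u-1)(n_v-1),
\label{eq:cubic}
\end{align}
which is a polynomial of degree three. Throughout, we assume
\begin{equation}
A_v>\frac{d_v}{2},\qquad d_v=\sum_{u:(uv)\in E}w^+_{uv}.
\label{eq:penalty}
\end{equation}
If $n_u,n_v\in\{1,2\}$, the edge $(uv)$ contributes
\begin{equation}
\begin{cases}
w^+_{uv}/2\ \ge\ w_{uv}\,p_u\cdot p_v, & \text{if } n_u=n_v=2,\\[2pt]
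w_{uv}\,p_u\cdot p_v, & \text{otherwise.}
\end{cases}
\label{eq:edge}
\end{equation}

For $K=3$ and unit weights, substituting spins and dropping a constant gives
\begin{align}
16\HC={}&\sum_v\big(4A_v-\deg(v)\big)\sum_{a\ne b}\sigma_{v,a}\sigma_{v,b}\nonumber\\
&+2\sum_{(uv)\in E}\sum_a\sigma_{u,a}\sigma_{v,a}\nonumber\\
&-\sum_{(uv)\in E}\sum_{a\ne b}\sigma_{u,a}\sigma_{v,a}(\sigma_{u,b}+\sigma_{v,b}).
\end{align}
Like Eq.~\ref{eq:quartic}, this contains no external fields, and its vertex term has the same form.

\section{Energy landscapes for binary and analog spins}
\label{sec:landscapes}

We first describe the binary landscape. A strict local minimum is a state from which every elementary move raises the energy.

\begin{theorem}
\label{thm:main}
For every $K\ge2$, every weighted graph and all penalties that satisfy Eq.~\ref{eq:penalty}, the following hold.

(a) $\HC(x^c)=U(c)$. If $c$ and $c'$ differ by a recoloring, then $x^c$ and $x^{c'}$ are joined by two flips through a state of energy $[U(c)+U(c')]/2$.

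(b) From any configuration, a one-hot configuration can be reached in at most $(K-1)|V|$ flips, none of which raises $\HC$.

(c) $\min\HC=\min U$. In a ground state, each vertex has one or two active colors, and every choice of one active color per vertex is an optimal coloring.

(d) The strict local minima of $\HC$ are exactly the $x^c$ for which $c$ is a strict local minimum of $U$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. By part (a), an improving recoloring is strictly downhill in both flips. The energies along this path do not involve $A_v$, so raising the penalty does not obstruct it.

For analog spins, we write $\HC$ as a multilinear polynomial in the spins and evaluate it at amplitudes $s\in[-1,1]^{K|V|}$. A path is now a continuous curve in this cube. In either setting, a \emph{basin at level} $\theta$ is a path-connected component of the set of states with energy at most $\theta$. Basins are the branches of the disconnectivity graph \cite{dobrynin}.

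\begin{corollary}
\label{cor:basins}
For binary or analog spins and every level $\theta$, each basin of $\HC$ contains a one-hot configuration, and colorings in the same basin of $U$ lie in the same basin of $\HC$. Hence $\HC$ never has more basins than $U$, and the barrier between two colorings is never higher.
\end{corollary}

For binary spins, this follows from parts (b) and (a). For analog spins, we use the standard rounding argument \cite{boros}. The energy is affine in each amplitude, so the amplitudes can be moved to $\pm1$ one at a time without raising it. For the same reason, the energy varies linearly along each edge of the cube, so every binary path is an analog path with the same maximum. This proves the corollary.

The barriers can be strictly lower than those of the Potts model. On a triangle with $K=3$ and unit weights, every recoloring of an optimal coloring costs $1$. Under $\HC$, two vertices can exchange their colors by both becoming two-hot, and by Eq.~\ref{eq:edge} the energy never exceeds $1/2$ on the way.

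\section{Comparison of the formulations}
\label{sec:comparison}

\subsection{Interaction order and number of spins}

For the lower bounds, we take $K\ge3$ and unit weights. A \emph{block formulation} gives each vertex $q$ bits $z_v\in\{0,1\}^q$. A set $S$ of block states is valid, each valid state has a color, and every color occurs. The energy is
\begin{equation}
\mathcal{H}=\sum_vP_v(z_v)+\sum_{(uv)\in E}Q(z_u,z_v),
\label{eq:block}
\end{equation}
with $Q$ symmetric. It must equal $U$ whenever all blocks are valid, which fixes the energy unit and the additive constant. The \emph{order} is the largest degree of a monomial of $Q$ that involves both blocks. The functions $P_v$ are unrestricted, and all ingredients may depend on the graph. This class contains the one-hot, domain-wall and binary encodings, the rescaled one-hot formulation studied in Ref.~\cite{deprins}, and $\mathcal{H}_4$. It also contains $\HC$, with the one-hot states as $S$.

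Hold all blocks other than $v$ in valid states. The penalty is \emph{sufficient} if, for every $v$ and every such choice, no state of block $v$ has a lower energy than its best valid state. Next, consider the flip paths within block $v$ from a given valid state to any valid state of a given other color. The \emph{recoloring barrier} is the least amount by which such a path must rise above the higher of its two endpoints. A formulation is \emph{barrier-free} if its penalty is sufficient and all its recoloring barriers vanish.

The formulation $\HC$ is barrier-free. Indeed, Theorem~\ref{thm:main}(a) supplies the paths, and the descent in Appendix~\ref{app:main} only flips bits of vertices that are not one-hot. No quadratic formulation with blocks of bounded size can achieve this on all graphs.

\begin{theorem}
\label{thm:quadratic}
Consider a block formulation of order two with a sufficient penalty. At every vertex of degree $\Delta\ge2K+1$, some recoloring that lowers $U$ has a barrier of at least
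\begin{equation}
\varepsilon_0=\frac{3}{4q}\left\lfloor\frac{\Delta-1}{2K}\right\rfloor-1.
\label{eq:bound}
\end{equation}
Conversely, whenever $K$ divides $q$, there is a quadratic formulation with a sufficient penalty whose recoloring barriers at a vertex of degree $\Delta$ are at most $\Delta/q$.
\end{theorem}

The reason is as follows. In a quadratic formulation, a given flip always changes the coupling to the neighbors by the same amount. A spin with a sizable coupling can therefore serve only one pair of colors. If the vertex cycles through three colors again and again, the spins that serve each pair are used up. Appendix~\ref{app:quadratic} makes this precise.

At third order, the size of the block in Eq.~\ref{eq:cubic} cannot be reduced.

\begin{theorem}
\label{thm:spins}
Consider a barrier-free block formulation of order at most three on the complete graph with $N$ vertices. Suppose that $P_v$ is the same for all $v$ and that $\min\mathcal{H}=\min U$. If $N$ is sufficiently large in terms of $K$, then $q\ge K$.
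\end{theorem}

The formulation $\mathcal{H}_4$ has a stronger property than being barrier-free: every valid state is one flip away from a valid state of each other color. We call this the \emph{single-flip property}. Its cost is exactly one more order.

\begin{theorem}
\label{thm:single}
Let $K\ge3$. On a graph with at least one edge, no block formulation of order at most three has the single-flip property. On every graph, there is a formulation of total degree four with $q=3K(K-1)^3$ that has the single-flip property, a sufficient penalty and only valid ground states.
\end{theorem}

Theorems~\ref{thm:spins} and \ref{thm:single} are proved in Appendices~\ref{app:spins} and \ref{app:single}. The construction in Theorem~\ref{thm:single} settles the order, but uses too many spins to be practical. Table~\ref{tab:summary} collects the results.

\begin{table*}
\caption{\label{tab:summary}Block formulations of Max-$K$-Cut with a sufficient penalty. Barriers are worst-case values at a vertex of degree $\Delta$, for fixed $K\ge3$ and unit weights.}
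\begin{ruledtabular}
\begin{tabular}{lcccc}
Formulation & Colors & Spins per vertex & Order & Recoloring barrier\\
\hline
One-hot, Eq.~\ref{eq:onehot} \cite{lucas} & any $K$ & $K$ & 2 & $\Omega(\Delta)$\\
Any quadratic formulation (Theorem~\ref{thm:quadratic}) & any $K$ & $q$ & 2 & at least $\varepsilon_0$\\
Fourth-order, Eq.~\ref{eq:quartic} \cite{deprins} & 3 & 3 & 4 & 0 (one flip)\\
Third-order, Eq.~\ref{eq:cubic} & any $K$ & $K$ & 3 & 0 (two flips)\\
Single-flip construction (Theorem~\ref{thm:single}) & any $K$ & $3K(K-1)^3$ & 4 & 0 (one flip)\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Solver dynamics}

\emph{Analog IMs.} Without noise, the machine used in Ref.~\cite{deprins} obeys
\begin{equation}
\frac{ds_i}{dt}=-s_i+\tanh(\alpha s_i+\beta I_i),
\end{equation}
where $I_i=-\partial\mathcal{H}/\partial\sigma_i$ is evaluated at $\sigma=\sgn(s)$. Fix $\beta>0$ and $\alpha\le1$, which includes all gains used there. An equilibrium satisfies $\mathrm{artanh}(s_i)-\alpha s_i=\beta I_i$, and the left side is an odd increasing bijection from $(-1,1)$ to $\mathbb{R}$. A sign pattern $\sigma$ therefore supports an equilibrium with nonzero amplitudes exactly when $\sigma_iI_i>0$ for all $i$, and this equilibrium is unique. Since flipping spin $i$ changes the energy by $2\sigma_iI_i$, these patterns are the strict local minima of $\mathcal{H}$.

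By Theorem~\ref{thm:main}(d), the equilibria of $\HC$ with nonzero amplitudes thus correspond one-to-one to the strict local minima of the Potts model, however large the penalty is. A similar statement was proved for a native Potts machine in Ref.~\cite{zhuang}. In contrast, Eq.~\ref{eq:onehot} with $A>B\max_v\deg(v)$ has an equilibrium for each of the $K^{|V|}$ colorings.

\emph{Simulated annealing.} The depth of a non-optimal state is the least height it must climb above its own energy to reach a lower energy. Let $d^*$ be the largest depth in a landscape. Hajek's theorem \cite{hajek} applies to Metropolis annealing on a finite connected landscape with symmetric moves and temperatures $T_t$ decreasing to zero. It states that the probability of being in a ground state tends to one if and only if $\sum_t e^{-d^*/T_t}=\infty$.

Theorem~\ref{thm:main} gives $d^*(\HC)\le d^*(U)$. A non-optimal state first descends to some $x^c$. If the energy has not yet dropped, then $c$ is non-optimal, and part (a) reproduces its escape path at the same height. Hence every cooling schedule that meets Hajek's condition for the Potts model also meets it for $\HC$.

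\emph{Time for one recoloring.} Hold the other blocks in valid states, and run Metropolis updates at temperature $T$ on uniformly chosen bits of one block. Under $\HC$, any improving recoloring is completed in two updates with probability at least $K^{-2}$, whatever the degree. Now take a quadratic formulation and the improving recoloring of Theorem~\ref{thm:quadratic}. Completing it requires a visit to a state at least $\varepsilon_0$ above the start. By detailed balance, each such state is occupied with probability at most $e^{-\varepsilon_0/T}$ at any given time. The probability of success within $t$ updates is therefore at most $t\,2^qe^{-\varepsilon_0/T}$. For fixed $K$, $q$ and $T$, the waiting time is exponential in $\Delta$.

\section{Discussion}

We have shown that third-order interactions among $K$ spins per vertex remove the encoding barriers of Max-$K$-Cut, for every $K$ and on every weighted graph. Among block formulations, the order cannot be lowered at any fixed block size, and the block size cannot be lowered at this order. The fourth order used in Ref.~\cite{deprins} is necessary for recoloring in one flip, but not for removing the barriers.

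The lower bounds concern binary spins and moves of one vertex while the others are held fixed. They do not exclude quadratic formulations with auxiliary bits on the edges. For example, one may quadratize each cubic monomial of Eq.~\ref{eq:cubic} separately through $-x_1x_2x_3=\min_{y\in\{0,1\}}y(2-x_1-x_2-x_3)$ \cite{freedman,dobrynin}, after complementing one bit if the coefficient is positive. Inputs that differ in one bit share a minimizing $y$, so no barrier is added. However, this takes $O(K^2)$ extra bits per edge, and a number of them proportional to the degree may have to be set before a single flip.

We have not benchmarked $\HC$, and our theorems do not imply a shorter time-to-solution than that of $\mathcal{H}_4$ or of native Potts solvers. The barriers of the Potts model itself can remain. The lower order also comes with more terms: $\HC$ has $2K(K-1)$ cubic monomials per edge, which is twelve for $K=3$, against three quartic ones for $\mathcal{H}_4$. Its factored form nevertheless lets a digital solver compute all local fields in $O(K)$ operations per edge and per vertex.

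A numerical comparison on the instances of Refs.~\cite{deprins,frederiksen,zhuang} is the natural next step. It would also be useful to find the smallest block with the single-flip property at order four, and to treat constraints that tie several multi-valued variables together, as in permutation problems.

\appendix

\section{Landscape of the third-order formulation}
\label{app:main}

We prove Theorem~\ref{thm:main}. For part (a), the penalty vanishes on one-hot and two-hot states. If at most one vertex is two-hot, Eq.~\ref{eq:edge} gives $\HC=\sum_{(uv)}w_{uv}\,p_u\cdot p_v$. This equals $U(c)$ at $x^c$. Switching on the new color gives the mean of $U(c)$ and $U(c')$, and switching off the old color gives $U(c')$.

For part (b), write the contribution of an edge $(uv)$ as $(wf+w^+g)/2$, where
\begin{equation*}
f=m_{uv}(4-n_u-n_v),\qquad g=(n_u-1)(n_v-1).
\end{equation*}
We flip a bit $x_{v,a}$, write $y=x_{u,a}$, and denote the resulting changes by $\delta f$ and $\delta g$. All other quantities refer to the state before the flip. The descent has three stages.

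\emph{Stage 1: some vertex has at least three active colors.} Choose $v$ with the largest $n_v$ and switch off any active color $a$. The penalty drops by $2A_v(n_v-2)$. On an incident edge,
\begin{equation*}
\delta f=m_{uv}+y(n_u+n_v-5),\qquad \delta g=1-n_u.
\end{equation*}
Since $m_{uv}\le n_u\le n_v$ and $n_v\ge3$, we have $\delta f+\delta g\le1+(2n_v-5)=2(n_v-2)$. We also have $\delta f\ge0$, because $y=1$ implies $m_{uv}\ge1$ and $n_u\ge1$. Thus an edge of either sign gains at most $w^+(n_v-2)$. The total change is at most $(n_v-2)(d_v-2A_v)<0$. Repeat until every vertex has at most two active colors.

\emph{Stage 2: some vertex $v$ is empty.} Switch on any color $a$. The penalty drops by $2A_v$. Since $n_u\le2$,
\begin{equation*}
\delta f=y(3-n_u)\ge0,\qquad \delta g=n_u-1,
\end{equation*}
and $\delta f+\delta g\le2$. The total change is at most $d_v-2A_v<0$. Repeat until every vertex is one-hot or two-hot.

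\emph{Stage 3: some vertex $v$ is two-hot.} Average the energy over the two flips that make $v$ one-hot. By Eq.~\ref{eq:edge}, each incident edge contributes $w\,p_u\cdot p_v$ to this average, which is at most its present contribution. Hence one of the two flips does not raise the energy. Repeat until every vertex is one-hot.

Each vertex is flipped at most $K-1$ times in total, which proves part (b).

Parts (a) and (b) give $\min\HC=\min U$. Stages 1 and 2 lower the energy strictly, so every vertex of a ground state is one-hot or two-hot. By Eq.~\ref{eq:edge}, its energy is at least the average of $U$ over all choices of active colors. That average cannot exceed $\min U$, so every choice is optimal. This proves part (c).

For part (d), the three stages show that a configuration that is not one-hot has a flip that does not raise the energy. From $x^c$ there are two kinds of flips. Emptying a vertex reverses a flip of Stage 2 and raises the energy. Switching on a second color changes the energy by $[U(c')-U(c)]/2$, where $c'$ is the corresponding recoloring. So all flips raise $\HC$ exactly when all recolorings raise $U$.

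\section{Barriers of quadratic formulations}
\label{app:quadratic}

We first formalize the cycling argument.

\begin{lemma}
\label{lem:cycle}
Let $D_1,D_2,D_3$ be affine functions on $\{0,1\}^q$ with sum zero. Suppose that an infinite walk of single flips is divided into finite legs of types $3,1,2,3,1,2,\dots$. Suppose that $|D_j-1|\le\eta$ throughout each leg of type $j$, and that $D_1$ increases by $3$ over each leg of type $3$. Then $\eta\ge3/(4q)$.
\end{lemma}

\emph{Proof.} Let $\gamma_{j,i}$ be the coefficient of bit $i$ in $D_j$, so that $\gamma_{1,i}+\gamma_{2,i}+\gamma_{3,i}=0$. If bit $i$ is flipped in a leg of type $j$, then $|\gamma_{j,i}|\le2\eta$. Hence a bit that is flipped in legs of two different types has $|\gamma_{1,i}|\le4\eta$.

Let $J$ be the set of bits that are never flipped in a leg of type $1$ or $2$, and put $Z=\sum_{i\in J}\gamma_{1,i}z_i$. Then $Z$ is constant on legs of types $1$ and $2$. Over a leg of type $3$, each bit outside $J$ contributes at most $4\eta$ to the net change of $D_1$, so $Z$ increases by at least $3-4q\eta$. Since $Z$ is bounded, $3-4q\eta\le0$. \hfill$\square$

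\emph{Lower bound in Theorem~\ref{thm:quadratic}.} Fix a valid state $y_l$ of each color $l$. Put $h_l$ neighbors of $v$ in state $y_l$, where $\sum_lh_l=\Delta$, and put all remaining vertices in valid states. Up to a term that does not depend on the state $z$ of block $v$, the energy is
\begin{equation*}
F(z;h)=P_v(z)-P_v(y_1)+\sum_lh_l\,\pi_l(z),
\end{equation*}
where $\pi_l(z)=Q(z,y_l)-Q(y_1,y_l)+\delta_{l,1}$. With this normalization, $F(z;h)=h_a$ for every valid $z$ of color $a$. A sufficient penalty means that
\begin{equation}
F(z;h)\ge\min_lh_l\quad\text{for all $z$ and $h$.}
\label{eq:sufficient}
\end{equation}

For each cyclic permutation $(a,b,j)$ of $(1,2,3)$, define $D_j=\pi_a+\pi_b-2\pi_j$. These three functions sum to zero. They are affine, because the order is two and the terms of $Q$ that depend on $z$ alone cancel.

Let $k=\lfloor(\Delta-1)/(2K)\rfloor\ge1$. Choose $h_a=k+1$, $h_b=k$ and $h_l=2k$ for $l>3$. The remaining neighbors get color $j$, so $h_j\ge4k$. With $e_l$ the unit vectors, put $h^\pm=h\pm k(e_a+e_b-2e_j)$. The smallest entries of $h^+$ and $h^-$ are $2k$ and $0$, and
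\begin{equation}
F(z;h^\pm)=F(z;h)\pm kD_j(z).
\label{eq:shift}
\end{equation}
In particular, $D_j=1$ on valid states of color $a$ or $b$, and $D_j=-2$ on valid states of color $j$.

At $h$, the recoloring from $a$ to $b$ lowers $U$ by one. Let $\varepsilon$ be its largest barrier, taken over the three permutations and over all valid starting states of color $a$. From each starting state there is then a path to color $b$ on which $F(z;h)\le k+1+\varepsilon$. On this path, Eqs.~\ref{eq:sufficient} and \ref{eq:shift} give
\begin{equation*}
2k\le k+1+\varepsilon+kD_j,\qquad 0\le k+1+\varepsilon-kD_j,
\end{equation*}
that is, $|D_j-1|\le(1+\varepsilon)/k$.

Concatenate such paths in the order $1\to2\to3\to1\to\cdots$. The legs use different $h$, but the functions $D_j$ do not depend on $h$. On each leg from color $1$ to color $2$, which has type $3$, the value of $D_1$ goes from $-2$ to $1$. Lemma~\ref{lem:cycle} yields $(1+\varepsilon)/k\ge3/(4q)$, which is Eq.~\ref{eq:bound}.

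\emph{Upper bound.} Split the block into $K$ groups of $r=q/K$ bits. Let $t_a(z)$ count the ones in group $a$, and let $t=\sum_at_a$. Color $a$ is the state in which group $a$ is full and the others are empty. Take
\begin{equation*}
P_v=\frac{\deg(v)}{q}(t-r)^2,\quad Q(z,y)=\frac1{r^2}\sum_at_a(z)t_a(y).
\end{equation*}
The energy of the block is $P_v+\sum_ah_at_a/r$. Because $\min_lh_l\le\Delta/K$, the second term falls below $\min_lh_l$ by at most $(\Delta/q)\max(r-t,0)$. This is at most $P_v$, so the penalty is sufficient.

To go from $a$ to $b$, alternately switch off a bit of group $a$ and switch on a bit of group $b$. When $t=r$, the energy lies between $h_a$ and $h_b$. When $t=r-1$, it exceeds the preceding value by at most $\Delta/q$.

\section{Number of spins at third order}
\label{app:spins}

Call a real function $\mu$ on $\{0,1\}^q$ \emph{balanced} if $\sum_z\mu(z)\ell(z)=0$ for every affine function $\ell$. If $Q$ has order at most three, each of its monomials is affine in at least one of the two blocks. Therefore
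\begin{equation}
\sum_{z,y}\mu(z)\mu(y)Q(z,y)=0\quad\text{for balanced $\mu$.}
\label{eq:balanced}
\end{equation}

\begin{lemma}
\label{lem:affine}
In a block formulation of order at most three on a graph with an edge, there are affine functions $\lambda_1,\dots,\lambda_K$ whose restrictions to $S$ are the indicators of the $K$ colors. In particular, $q\ge K-1$.
\end{lemma}

\emph{Proof.} Vary the two ends of one edge over $S$, with all other blocks fixed and valid. Since $\mathcal{H}=U$, the function $Q(z,y)$ on $S\times S$ equals the indicator that $z$ and $y$ have the same color, up to functions of $z$ alone and of $y$ alone. For a balanced $\mu$ supported on $S$, Eq.~\ref{eq:balanced} becomes $\sum_a\mu(S_a)^2=0$, where $\mu(S_a)$ is the sum of $\mu$ over the valid states of color $a$.

So each color indicator is orthogonal to every vector in $\mathbb{R}^S$ that is orthogonal to the affine functions. It is therefore itself affine on $S$. The $K$ indicators are linearly independent, and the affine functions form a space of dimension $q+1$. \hfill$\square$

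\emph{Proof of Theorem~\ref{thm:spins}.} It remains to exclude $q=K-1$. In that case, valid states $y_1,\dots,y_K$ of the $K$ colors form an affine basis of $\mathbb{R}^{K-1}$, and $\lambda=(\lambda_1,\dots,\lambda_K)$ gives the barycentric coordinates. As $\lambda$ is injective, there are no other valid states.

Absorb the common vertex term $P$ into the edges by adding $[P(z)+P(y)]/(N-1)$ to $Q(z,y)$. This preserves the order, and now $\mathcal{H}=\sum_{u<v}Q(z_u,z_v)$. Putting all vertices in state $y_l$ shows that $Q(y_l,y_l)=1$. Changing one of them to $y_j$ shows that $Q(y_j,y_l)=\delta_{j,l}$. Define $\pi_l(z)=Q(z,y_l)$. The energy of the edges at one vertex is $F(z;h)=\sum_lh_l\pi_l(z)$, and Eq.~\ref{eq:sufficient} holds for it.

The hypercube has no triangles, so two of $y_1,y_2,y_3$, say $y_a$ and $y_b$, are not adjacent. For $N>4K$, we can choose $h_a=h_b=1$ and $h_l\ge4$ for all other $l$. The barrier-free path from $y_a$ to $y_b$ contains a third state $z$. It has $F(z;h)\le1$, and hence $F(z;h)=1$ by Eq.~\ref{eq:sufficient}.

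We now determine $\pi=\pi(z)$. For $l\ne a,b$, applying Eq.~\ref{eq:sufficient} at $h\pm(e_a+e_b-2e_l)$ gives $\pi_a+\pi_b-2\pi_l=1$. These $\pi_l$ thus share a common value $\kappa$, and $1=F(z;h)=1+(N-1)\kappa$. So $\kappa=0$ and $\pi_a+\pi_b=1$. Applying Eq.~\ref{eq:sufficient} at $h+e_a-e_l$ and $h+e_b-e_l$ gives $\pi_a,\pi_b\ge0$. Hence $\pi$ is a mixture of $e_a$ and $e_b$.

A line contains at most two corners of a cube, so $\lambda(z)$ is not on the line through $e_a$ and $e_b$. For given $K$ there are only finitely many choices of $y_1,\dots,y_K$ and $z$. Therefore $|\pi-\lambda(z)|\ge\rho$ for some $\rho>0$ that depends only on $K$.

The function that equals $1$ at $z$, minus $\lambda_l(z)$ at each $y_l$, is balanced. Eq.~\ref{eq:balanced} then gives
\begin{equation*}
Q(z,z)=2\pi\cdot\lambda(z)-|\lambda(z)|^2\le|\pi|^2-\rho^2.
\end{equation*}
Two vertices in state $z$ thus have less energy than the mixtures they represent, and we use this to go below $\min U$.

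Let $m=\lfloor N/K\rfloor$. An optimal coloring has class sizes $N_l\in\{m,m+1\}$ and energy $\min U=(\sum_lN_l^2-N)/2$. Put $\lfloor m\pi_a\rfloor$ vertices of color $a$ and $m-\lfloor m\pi_a\rfloor$ vertices of color $b$ in state $z$. The vector $\sum_v\pi(z_v)$ then differs from $(N_l)$ by $\tau(e_a-e_b)$ with $0\le\tau<1$. Its squared length is at most $\sum_lN_l^2+4$. Also, $\sum_v|\pi(z_v)|^2\ge N-m/2$. Consequently,
\begin{align*}
\mathcal{H}&\le\sum_{u<v}\pi(z_u)\cdot\pi(z_v)-\binom m2\rho^2\\
&\le\min U+2+\frac m4-\binom m2\rho^2.
\end{align*}
For large $N$ this is below $\min U$, a contradiction. \hfill$\square$

\section{Recoloring in a single flip}
\label{app:single}

\emph{Lower bound in Theorem~\ref{thm:single}.} Suppose that the order is at most three and the single-flip property holds. Take the functions of Lemma~\ref{lem:affine}, and put $D_j=\lambda_a+\lambda_b-2\lambda_j$ for each cyclic permutation $(a,b,j)$ of $(1,2,3)$. There is an infinite walk in $S$ with colors $1,2,3,1,\dots$. With one flip per leg, it satisfies the hypotheses of Lemma~\ref{lem:cycle} with $\eta=0$, which is impossible.

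\emph{Construction.} A block consists of $(K-1)^2$ registers. Each register has $3K(K-1)$ bits $z_{d,a,t}$, indexed by two distinct colors $d,a$ and a layer $t\in\mathbb{Z}_3$. We allow two kinds of register states.

A register is \emph{resting} with color $d$ if it has just one active bit, and that bit has first index $d$. It is \emph{moving} if it has just two active bits, and they lie in different layers. In that case exactly one of them, the head $z_{d,a,t}$, has the other, the tail, in layer $t-1$. The register then has color $a$ and destination $d$.

Let $\ell_t$ be the number of active bits in layer $t$ of a register, and let $\ell=\ell_0+\ell_1+\ell_2$. Define the quadratic polynomials
\begin{align*}
M_{d,a}&=\sum_{\text{registers}}\sum_tz_{d,a,t}\,\ell_{t-1},\\
R_d&=\sum_{\text{registers}}\sum_{a,t}z_{d,a,t}(1-\ell_{t-1}-\ell_{t+1}),\\
\Phi_a&=R_a+\sum_{d\ne a}M_{d,a}-(K-2).
\end{align*}
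When all registers are resting or moving, $M_{d,a}$ counts the moving registers with color $a$ and destination $d$, and $R_d$ counts the resting registers with color $d$. Then $\sum_a\Phi_a=(K-1)^2-K(K-2)=1$.

A block is valid if all its registers are resting or moving and all $M_{d,a}$ and $\Phi_a$ lie in $\{0,1\}$. Its color is the unique $a$ with $\Phi_a=1$. In other words, $K-1$ registers have color $a$, and $K-2$ have each other color. Every color occurs, as one sees by letting all registers rest.

The valid states are exactly the zeros of
\begin{align*}
P={}&\sum_{\text{registers}}\Big[(\ell-1)(\ell-2)+\sum_t\ell_t(\ell_t-1)\Big]\\
&+\sum_{d\ne a}M_{d,a}(M_{d,a}-1)+\sum_a\Phi_a(\Phi_a-1),
\end{align*}
since every term is a product of two consecutive integers and hence nonnegative. Take $P_v=AP$ and $Q(z,y)=\sum_a\Phi_a(z)\Phi_a(y)$. Both have degree at most four, and $\mathcal{H}=U$ on valid configurations. An invalid block has $P\ge1$. So for large $A$, the penalty is sufficient and all ground states are valid.

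It remains to check the single-flip property. Consider a valid block of color $a$ and a target color $b\ne a$. If some register of color $a$ is moving with destination $b$, switch off its tail. It is now resting with color $b$.

Otherwise, the moving registers of color $a$ have distinct destinations outside $\{a,b\}$, so there are at most $K-2$ of them. Hence some register of color $a$ is resting, with its active bit in some layer $t$. Only $K-2$ registers have color $b$, so $M_{d,b}=0$ for some $d\ne b$. Switch on the bit $z_{d,b,t+1}$ of the resting register. It is now moving with color $b$ and destination $d$.

In both cases, one flip transfers one register from color $a$ to color $b$ and keeps every $M$ in $\{0,1\}$. The result is a valid block of color $b$. \hfill$\square$

\end{document}
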